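\documentclass[12pt]{article}
\usepackage{a4,parskip,amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\cC{{\cal C}}
\def\cF{{\cal F}}
\def\cH{{\cal H}}
\def\cO{{\cal O}}
\def\cR{{\cal R}}
\def\E{{\sf E}}
\def\loc{{\rm loc}}
\def\db{\overline{\partial}}
\def\qed{\hfill$\Box$}

\begin{document}

\title{\bf The critical regularity in the Hartogs extension theorem for unbounded domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\Omega\subset\C^n$, $n\geq2$, be a domain with smooth connected boundary. Boggess, Dwilewicz and Porten proved that all CR distributions on $\partial\Omega$ extend holomorphically to $\Omega$ exactly when $\C^n\setminus\overline\Omega$ has envelope of holomorphy $\C^n$. We determine the Sobolev classes in which a criterion of this kind exists. For $s<-1/2$ the same criterion governs the CR distributions of class $W^s_\loc$, in every Stein manifold and without connectedness assumptions. For $s\geq-1/2$, and also for $L^p$, continuous and smooth CR functions, it fails and no other Borel condition can replace it: the domains with the extension property form a set which is not even analytic. For generic domains, however, the criterion is valid in all these classes.
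\end{abstract}

\section{Introduction}

Let $Y$ be a connected Stein manifold of dimension $n\geq2$, for instance $\C^n$. Let $\rho$ be a smooth real function on $Y$ which takes both signs and has $0$ as a regular value, and put
\[
\Omega=\{\rho<0\},\qquad M=\{\rho=0\},\qquad \Omega^+=\{\rho>0\}.
\]
These sets need not be connected. When $\Omega\Subset Y$ and $M$ is connected, the CR functions on $M$ extend holomorphically to $\Omega$ by the Hartogs--Bochner theorem.

For unbounded domains there are obstructions, the simplest being a closed complex hypersurface in $\Omega$. Harz, Shcherbina and Tomassini \cite{HST} showed that Wermer type sets can play the same role. Boggess, Dwilewicz and S{\l}odkowski found obstructions coming from Riemann domains \cite{BDS2}. They also discovered that a complex line in $M$ may or may not obstruct the extension of smooth CR functions, depending on its position \cite{BDS1}. To keep track of regularity we use the following terminology.

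\begin{defi}
Let $\cF$ be a class of distributions, such as $\cC^k$, $L^p_\loc$ or $W^s_\loc$. \emph{Hartogs extension holds for $\Omega$ in $\cF$} if every CR distribution in $\cF(M)$ \emph{extends to $\Omega$}, that is, is the weak boundary value of a function in $\cO(\Omega)$ of polynomial growth towards $M$.
\end{defi}

Here $W^s$ is the $L^2$ Sobolev space of order $s$, with $W^{-\infty}_\loc={\cal D}'$ and $W^\infty_\loc=\cC^\infty$. For continuous or smooth CR functions the definition gives the classical notion, because the extension is then continuous or smooth up to $M$.

The closest earlier result is the theorem of Boggess, Dwilewicz and Porten \cite{BDP}: for connected $M$, Hartogs extension holds in ${\cal D}'$ if and only if the envelope of holomorphy $\E(\Omega^+)$ equals $Y$. In $\C^n$ their nonextendible distributions have order up to $6n+2$, and they deduce from \cite{BDS1} that the criterion is false for smooth CR functions. This raises two questions. At which regularity does the criterion break down, and what takes its place afterwards? We answer the first, and we prove that the second has no answer of the same kind.

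To make this precise, let $\cR$ be the set of all functions $\rho$ as above on $\C^n$. It is a $G_\delta$ subset of the Fr\'echet space $\cC^\infty(\C^n,\R)$, hence a Polish space. Let $\cH(\cF)\subset\cR$ be the set of those $\rho$ for which Hartogs extension holds in $\cF$. A subset of $\cR$ is \emph{analytic}, in the sense of descriptive set theory, if it is the projection of a Borel subset of $\cR\times P$ for some Polish space $P$.

\begin{thm}\label{main} {\bf (Main Theorem)}

{\bf a)} Let $-\infty\leq s<-1/2$. Hartogs extension holds for $\Omega\subset Y$ in $W^s_\loc$ if and only if $\E(\Omega^+)=Y$.

{\bf b)} Let $Y=\C^n$, and let $\cF$ be any class with
\begin{equation}\label{class}
\cC^\infty\subset\cF\subset L^1_\loc+W^{-1/2}_\loc .
\end{equation}
Then Hartogs extension in $\cF$ does not imply $\E(\Omega^+)=\C^n$. Moreover $\cH(\cF)$ is not analytic, and in particular not Borel. Both statements persist if only domains with connected boundary are considered.
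\end{thm}

By a), it suffices to test CR distributions of order one. Part a) also has a version for open sets with no boundary regularity at all, Theorem \ref{rough}. Part b) covers $W^s_\loc$ for $s\geq-1/2$, $L^p_\loc$ for $1\leq p\leq\infty$, and all H\"older and $\cC^k$ classes.

Call a map $\rho\mapsto U_\rho$ from $\cR$ to the nonempty open subsets of some $\C^N$ \emph{Borel} if $\{\rho:L\subset U_\rho\}$ is Borel for every compact set $L$. Examples are $\Omega^+$, its $\epsilon$-neighborhoods, and Hartogs domains over $\Omega^+$ defined by functions of $\rho$. We shall see that the condition $\E(U_\rho)=\C^N$ always defines a Borel set. This gives

\begin{cor}\label{nocrit}
The set $\cH(W^s_\loc)$ is Borel if and only if $s<-1/2$. If $\cF$ satisfies \eqref{class}, there is no Borel map $\rho\mapsto U_\rho\subset\C^N$, for any $N$, such that Hartogs extension in $\cF$ is equivalent to $\E(U_\rho)=\C^N$.
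\end{cor}

Countable combinations of such conditions are excluded as well. So is every criterion which asks for the existence of an object subject to Borel conditions, say a sequence of families of analytic discs. The model for this kind of conclusion is the theorem of Kaufman and Solovay that the closed sets of uniqueness for trigonometric series do not form a Borel set, see \cite{KL}.

Part b) comes from a single family of domains, along which the relevant envelopes do not change. For a compact metric space $C$, let ${\cal K}(C)$ be the space of its nonempty compact subsets with the Hausdorff metric.

\begin{thm}\label{family}
Let $n\geq2$. There are a Cantor set $C\subset\R$, a countable dense set $Q\subset C$ and a continuous map $K\mapsto\rho_K$ from ${\cal K}(C)$ to $\cR$ with the following properties.

{\bf a)} Each $\Omega_K=\{\rho_K<0\}$ is a domain with connected boundary, and $\E(\Omega_K^+)=(\C\setminus C)\times\C^{n-1}$. Every connected open neighborhood of $\overline{\Omega^+_K}$ has envelope $\C^n$.

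{\bf b)} If $K\subset Q$, Hartogs extension holds for $\Omega_K$ in $L^1_\loc+W^{-1/2}_\loc$.

{\bf c)} If $K\not\subset Q$, Hartogs extension fails for $\Omega_K$ in $\cC^\infty$.
\end{thm}

On the positive side, the domains where regularity matters are exceptional.

\begin{thm}\label{generic}
There is a subset of $\cR$, open and dense in the Whitney $\cC^\infty$ topology, on which Hartogs extension in any class $\cF\supset\cC^\infty$ is equivalent to $\E(\Omega^+)=\C^n$.
\end{thm}

Section 2 recalls the known facts we use. Section 3 constructs obstructions of low order and proves part a) of the Main Theorem. Section 4 shows that envelope conditions are Borel. The domains $\Omega_K$ are built in Section 5 and their extension properties are established in Section 6, which completes the proof of the Main Theorem. Section 7 treats generic domains and says what remains open.

\section{Preliminaries}

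{\bf Envelopes.}
The envelope of holomorphy of a domain $D\subset Y$ is a Stein Riemann domain $\pi:\E(D)\to Y$ which contains $D$ and to which all of $\cO(D)$ extends, see \cite{R} and, for $Y=\C^n$, \cite{JP}. For a nonempty open set $D$ we write $\E(D)=Y$ if $D$ is connected and $\pi$ is biholomorphic. This happens if and only if every function in $\cO(D)$ extends holomorphically to $Y$.

\medskip

{\bf Boundary values and jumps.}
A function $h$ holomorphic on one side of $M$ has \emph{polynomial growth} if $|h|\leq{\rm const}\,|\rho|^{-k}$ near each point of $M$, for some $k$. It then has a weak boundary value $bh$, which is a CR distribution \cite[Ch.~VII]{BER}. If two such functions on opposite sides have the same boundary value, they glue to a holomorphic function on $Y$ \cite[Section 2]{BDP}.

A CR distribution $u$ defines a $\db$-closed $(0,1)$-current $T_u=u\,\delta(\rho)\,\db\rho$, where $\delta$ is the Dirac measure. Since $Y$ is Stein, $\db f=T_u$ has a distribution solution. Its restrictions $f^-$ to $\Omega$ and $f^+$ to $\Omega^+$ are holomorphic, have polynomial growth, and satisfy $u=bf^+-bf^-$, see \cite{Ch} and \cite[Section 3]{BDP}. The following reduction is the one used in \cite{BDP}.

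\begin{lem}\label{jump}
{\bf a)} If $f^+$ extends holomorphically to $Y$, then $u$ extends to $\Omega$.

{\bf b)} If $h\in\cO(\Omega^+)$ has polynomial growth and $bh$ extends to $\Omega$, then $h$ extends holomorphically to $Y$.
\end{lem}

{\bf Proof:} If $H\in\cO(Y)$ extends $f^+$, then $u=b(H-f^-)$. Part b) is the gluing property. \qed

\medskip

{\bf Weighted estimates.}
Let $Z$ be a Stein manifold of dimension $n\geq2$ with a K\"ahler form $\omega$, not necessarily complete, and volume form $dV$. Let $\varphi$ be a smooth function with
\begin{equation}\label{curv}
{\rm Ric}(\omega)+i\partial\db\varphi\geq\omega,
\end{equation}
and put $d\mu=e^{-\varphi}dV$. Regarding functions as $n$-forms with values in the anticanonical bundle, one has the following forms of the theorems of H\"ormander and Skoda, see \cite[Ch.~VIII]{De} and \cite{Sk}.

\begin{itemize}
\item[\bf (H)] Let $\psi$ be plurisubharmonic and let $v$ be a $\db$-closed $(0,1)$-form with $\int|v|^2e^{-\psi}d\mu<\infty$. Then $v=\db w$ for a function $w$ with $\int|w|^2e^{-\psi}d\mu<\infty$.
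\item[\bf (S)] Let $\psi$ be smooth and plurisubharmonic, let $g\in\cO(Z)^n$ have no zeros, and let $\gamma>2n-2$. If $f\in\cO(Z)$ and $I=\int|f|^2|g|^{-\gamma-2}e^{-\psi}d\mu<\infty$, there is $h\in\cO(Z)^n$ with
\[
g\cdot h:=\sum g_jh_j=f,\qquad \int|h|^2|g|^{-\gamma}e^{-\psi}d\mu\leq A\,I,\qquad A=\frac{\gamma}{\gamma-2n+2}.
\]
\end{itemize}

We fix a K\"ahler form on $Y$. Taking for $\varphi$ a rapidly increasing convex function of a strictly plurisubharmonic exhaustion, we can achieve \eqref{curv} and make any given locally integrable function $\mu$-integrable. Condition \eqref{curv} is inherited by Riemann domains over $Y$.

\section{Obstructions of low order}

As in \cite{BDP}, we distinguish univalent and multi-sheeted envelopes. The gain comes from using integrability instead of pointwise growth. For bounded pseudoconvex domains in $\C^n$, nonextendible $L^p$ functions with $p<2$ are provided by a theorem of Ning, Zhang and Zhou \cite{NZZ}. The passage from $L^2$ to $L^p$ below is the iteration of Berndtsson and P\u aun \cite{BP}, applied to division instead of extension.

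\begin{prop}\label{Lp}
Let $D\subset Y$ be a nonempty open set with $\E(D)\neq Y$, and let $1\leq p<2$. Then there is $h\in\cO(D)$ which does not extend holomorphically to $Y$ and belongs to $L^p(D\cap L)$ for every compact $L\subset Y$.
\end{prop}

{\bf Proof:}
If $D$ is disconnected, take the characteristic function of a component. Otherwise let $\pi:X\to Y$ be the envelope of $D$.

{\bf Case 1: $\pi$ is injective.}
Then $X$ is a Stein domain in $Y$, and there is a point $a\in Y\setminus X$. Choose $g\in\cO(Y)^n$ which vanishes at $a$ and gives local coordinates there. The ideal sheaf which equals $\cO$ near $a$ and $(g_1,\ldots,g_n)^{2n}$ on $Y\setminus\{a\}$ is coherent. By Cartan's Theorem A it has a global section $f$ with $f(a)=1$.

Fix $\gamma$ with $2n-2<\gamma<2n-p$. The function $|f|^p|g|^{-\gamma-p}$ is integrable near $a$ and locally bounded elsewhere. So we may choose $\varphi$ such that
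\[
J=\int_Y|f|^p|g|^{-\gamma-p}\,d\mu<\infty.
\]
The manifold $Z=X\setminus\{f=0\}$ is Stein and $g$ has no zeros on it. By Theorem B, the equation $g\cdot h=f$ has a holomorphic solution on $Z$.

Let $Z'\Subset Z$ be a Stein open set, and let $m<\infty$ be the infimum of
\[
N(h)=\int_{Z'}|h|^p|g|^{-\gamma}d\mu
\]
over all solutions on $Z'$. Every solution satisfies $|h|\geq|f|/|g|>0$. Hence $\psi=(2-p)\log|h|$ is smooth and plurisubharmonic, and
\[
\int_{Z'}|f|^2|g|^{-\gamma-2}e^{-\psi}d\mu\leq J.
\]
By {\bf (S)} there is a new solution $h'$ with $\int_{Z'}|h'|^2|h|^{p-2}|g|^{-\gamma}d\mu\leq AJ$. H\"older's inequality gives
\[
N(h')\leq(AJ)^{p/2}N(h)^{1-p/2}.
\]
Letting $N(h)\to m$ we obtain $m\leq AJ$, a bound independent of $Z'$. Exhausting $Z$ and using the theorems of Montel and Fatou, we find a solution $h$ on $Z$ with $\int_Z|h|^p|g|^{-\gamma}d\mu\leq AJ$. In particular $|h|\in L^p(Z\cap L)$ for all compact $L\subset Y$.

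An integrable holomorphic function has at most a simple pole along a hypersurface, as its Laurent expansion at a regular point shows. Thus the functions $fh_j$ extend holomorphically to $X$, and they lie in $L^p(D\cap L)$. If they all extended from $D$ to functions $H_j\in\cO(Y)$, we would have $\sum g_jH_j=f^2$ on $Y$. This is false at $a$.

{\bf Case 2: $\pi$ is not injective.}
Let $x_1\neq x_2$ be points of $X$ over the same point $a$, and choose $g$ as before. Let $\chi$ be a cutoff function equal to $1$ near $x_1$, on whose support $g\circ\pi$ vanishes only at $x_1$. By {\bf (H)} there is $w$ with
\[
\db w=\db\chi,\qquad\int_X|w|^2|g\circ\pi|^{-2n}\,\pi^*d\mu<\infty .
\]
This forces $w(x_1)=w(x_2)=0$. So $h=\chi-w\in\cO(X)$ separates $x_1$ and $x_2$, and it lies in $L^2(D\cap L)$ for all compact $L\subset Y$. An extension $H\in\cO(Y)$ of $h|_D$ would satisfy $h=H\circ\pi$, which is impossible. \qed

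\medskip

{\bf Proof of Theorem \ref{main} a):}
If $\E(\Omega^+)=Y$, all CR distributions extend by Lemma \ref{jump} a). Suppose that $\E(\Omega^+)\neq Y$. Choose $p<2$ so close to $2$ that $\epsilon=n(2-p)/p$ satisfies $\epsilon<1/2$ and $s\leq-1/2-\epsilon$. Let $h\in\cO(\Omega^+)$ be given by Proposition \ref{Lp}. It has polynomial growth by the mean value inequality, and $u=bh$ does not extend to $\Omega$ by Lemma \ref{jump} b).

It remains to estimate $u$. Let $\Phi$ be a smooth $(n,n-1)$-form supported in a fixed compact set, and let $p'$ be the exponent dual to $p$. Stokes' theorem on $\{\rho>\eta\}$, with $\eta\downarrow0$, and the Sobolev embedding $W^{1+\epsilon}\subset W^{1,p'}$ give
\[
\big|\langle u,\Phi|_M\rangle\big|=\Big|\int_{\Omega^+}h\,\db\Phi\Big|
\leq{\rm const}\,\|\Phi\|_{W^{1,p'}}\leq{\rm const}\,\|\Phi\|_{W^{1+\epsilon}}.
\]
The $(n,n-1)$-form $*\partial\rho$ pulls back to a nowhere vanishing form on $M$, and the trace $W^{1+\epsilon}(Y)\to W^{1/2+\epsilon}(M)$ locally has a bounded right inverse. Hence every test form of top degree on $M$, supported in a fixed compact set, equals $\Phi|_M$ for some $\Phi$ with $\|\Phi\|_{W^{1+\epsilon}}\leq{\rm const}\,\|\Phi|_M\|_{W^{1/2+\epsilon}}$. Therefore $u\in W^{-1/2-\epsilon}_\loc(M)\subset W^s_\loc(M)$. \qed

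\medskip

On a rough boundary, closed currents take the place of CR distributions.

\begin{thm}\label{rough}
Let $G\subset Y$ be any open set with $\overline G\neq Y$, and let $1<p<2$. The following properties are equivalent:
\begin{itemize}
\item[\bf a)] $\E(Y\setminus\overline G)=Y$.
\item[\bf b)] Every $\db$-closed $(0,1)$-current supported in $\partial G$ equals $\db f$ for a distribution $f$ supported in $\overline G$.
\item[\bf c)] The same holds for the currents with coefficients in $W^{-1,p}_\loc$.
\end{itemize}
\end{thm}

{\bf Proof:}
Put $D=Y\setminus\overline G$. For {\bf (a)} $\Rightarrow$ {\bf (b)}, take any solution $f$ and subtract the holomorphic extension of $f|_D$. The implication {\bf (b)} $\Rightarrow$ {\bf (c)} is trivial. If {\bf (a)} fails, extend the function $h$ of Proposition \ref{Lp} by zero to $\tilde h\in L^p_\loc(Y)$. Then $\db\tilde h$ is a current as in {\bf (c)}. If it were equal to $\db f$ with $f$ supported in $\overline G$, then $\tilde h-f$ would be a holomorphic extension of $h$ to $Y$. \qed

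\section{Envelope conditions are Borel}

\begin{prop}\label{borel}
If $\rho\mapsto U_\rho\subset\C^N$ is Borel, then $\{\rho:\E(U_\rho)=\C^N\}$ is a Borel subset of $\cR$.
\end{prop}

{\bf Proof:}
A ball is \emph{rational} if its center and radius are rational, and an open set is \emph{simple} if it is a connected finite union of rational balls. Let $B_k$ be the ball of radius $k$ about $0$. For a rational ball $B\subset B_k$ and a simple set $V\supset B$, call $(B,V,k)$ \emph{admissible} if every function in $\cO(V)$ agrees on $B$ with a function in $\cO(B_k)$. We claim that $\E(U)=\C^N$ if and only if
\begin{itemize}
\item[(i)] any two rational balls $\Subset U$ lie in a common simple set $V\Subset U$, and
\item[(ii)] there is a rational ball $B\Subset U$ such that, for every integer $k$ with $B\subset B_k$, some simple $V\Subset U$ makes $(B,V,k)$ admissible.
\end{itemize}
All quantifiers here are countable, and $U$ enters only through conditions of the form $\overline V\subset U$. So the claim implies the proposition.

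Condition (i) says that $U$ is connected. If (ii) also holds, the restriction to $B$ of any $f\in\cO(U)$ extends to an entire function, which equals $f$ on $U$.

The converse is a Behnke--Stein argument. Let $\E(U)=\C^N$, and exhaust $U$ by simple sets $B\subset V_1\subset V_2\subset\cdots$ with $V_j\Subset U$. The inclusions induce morphisms of Riemann domains $X_j=\E(V_j)\to X_{j+1}$. Their direct limit $X$ is a connected Riemann domain containing $U$. It is Hausdorff because two liftings of a ball to $X_j$ which agree at one point agree everywhere.

By compactness, every lifting of a closed ball to $X$ comes from a lifting to some $X_j$. Hence the boundary distances of the $X_j$ increase to the boundary distance $\delta_X$ of $X$. So $-\log\delta_X$ is locally a decreasing limit of plurisubharmonic functions, and $X$ is Stein by Oka's theorem. All holomorphic functions on $X$ are pullbacks of entire functions, because this is true on $U$. Thus $X=\C^N$. Consequently $\overline{B_k}$ lifts to some $X_j$, compatibly with the embedding of $B$, and $(B,V_j,k)$ is admissible. \qed

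\section{A family of domains with a fixed envelope}

We use coordinates $(z,w)\in\C\times\C^{n-1}$ and write $z=x+iy$, $t=|w|^2$. The domains $\Omega_K$ will be thin tubes around $C\times\C^{n-1}$. Their boundaries touch each hyperplane $\{z=c\}$, $c\in C$, from above, and touch some of them from below at other values of $|w|$. Contact with a complex line from several directions was used by Barrett \cite{Ba} for bounded Hartogs domains, and is related to the examples of \cite{BDS1}. We take $C$ very thin because nonpolar sets are not removable for $L^2$ holomorphic functions, see \cite{PZ}.

\medskip

{\bf The Cantor set.}
Put $R_0=1$, $r_k=e^{-4^k}R_k$ and $R_{k+1}=r_k/8$. For binary words $\sigma$ of length $|\sigma|=k$ define
\[
c_\emptyset=0,\qquad c_{\sigma0}=c_\sigma-r_k/4,\qquad c_{\sigma1}=c_\sigma+r_k/4,
\]
\[
I_\sigma=[c_\sigma-R_k,c_\sigma+R_k],\qquad A_\sigma=\{z\in\C:r_k<|z-c_\sigma|<R_k\}.
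\]
The intervals $I_{\sigma0}$ and $I_{\sigma1}$ are disjoint and lie in $\{|x-c_\sigma|<r_k/2\}$. So
$C=\bigcap_k\bigcup_{|\sigma|=k}I_\sigma$
is a Cantor set of length zero. Let $Q=\{q_1,q_2,\ldots\}$ consist of the points of $C$ whose binary address is eventually $0$. For $K\in{\cal K}(C)$ and $j\geq1$ define the closed sets
\[
C_j=\{q_j\}\cup\bigcup\{C\cap I_\sigma:\ |\sigma|=j,\ I_\sigma\cap K=\emptyset\}.
\]
Each $C_j$ is a locally constant function of $K$, and
\begin{equation}\label{union}
\bigcup_jC_j=Q\cup(C\setminus K).
\end{equation}
Fix a smooth function $\theta:\R\to[0,1]$ which is positive exactly on $(-1,1)$, and set
\[
\psi_j(x)=\frac12\sum_{\sigma:\ I_\sigma\cap C_j=\emptyset}R_{|\sigma|}^{|\sigma|+1}\,\theta\Big(\frac{x-c_\sigma}{R_{|\sigma|}}\Big).
\]
Since intervals of the same level are disjoint, $\psi_j$ is smooth and $0\leq\psi_j\leq1$. It is positive on $C\setminus C_j$.

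\begin{lem}\label{annuli}
If $I_\tau$ meets $C_j$, then $|y|>\psi_j(x)$ for all $z\in A_\tau$ with $y\neq0$.
\end{lem}

{\bf Proof:}
Let $k=|\tau|$. We may assume $\psi_j(x)>0$. A word $\sigma$ which contributes to $\psi_j(x)$ is comparable with $\tau$, since $x\in I_\sigma\cap I_\tau$. It must be longer than $\tau$, since $I_\sigma$ misses $C_j$. Hence $|x-c_\tau|<r_k/2$, and so
$|y|>r_k/2>\sum_{m>k}R_m\geq\psi_j(x)$. \qed

\medskip

{\bf The domains.}
Choose a smooth function $\phi\geq0$ on $\R$ with zero set $C$, such that $\phi<1$ on $[-1,1]$, $x\phi'(x)>0$ for $|x|\geq1$, and $\phi\to\infty$ at infinity. Choose a smooth $\kappa:\R\to[0,1]$ supported in $(-1/2,1/2)$ and equal to $1$ on $[-1/4,1/4]$. Define
\[
\beta(x,t)=-\kappa(t-1)+\sum_{j\geq1}\kappa(t-j-1)\big(1-\psi_j(x)\big),
\]
\begin{equation}\label{rho}
\rho_K(z,w)=\big(y-e^{-t}\beta(x,t)\big)^2+\phi(x)-e^{-2t}.
\end{equation}
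Note that $|\beta|\leq1$. A given compact subset of $\C^n$ sees only finitely many $\psi_j$, so $K\mapsto\rho_K$ is continuous. Put
\[
S_j=\{w:|t-j-1|<1/4\},\qquad P_0=\{y>0\},\qquad P_j=\{y<-\psi_j(x)\}\quad(j\geq1).
\]
We have $y-e^{-t}\beta>e^{-t}$ on $P_0\times S_0$, and $y-e^{-t}\beta<-e^{-t}$ on $P_j\times S_j$ for $j\geq1$. Therefore
\begin{equation}\label{shells}
P_j\times S_j\subset\Omega_K^+\qquad\mbox{for all }j\geq0.
\end{equation}

{\bf Proof of Theorem \ref{family} a):}
The diffeomorphism $(x,y,w)\mapsto(x,y-e^{-t}\beta,w)$ transforms $\rho_K$ into $y^2+\phi(x)-e^{-2t}$. Zero is a regular value of this function: use the $w$-derivatives if $w\neq0$, and the $z$-derivatives if $w=0$. Its zero set is a continuous image of $(\Delta_*\setminus C)\times S^{2n-3}$, where $\Delta_*=\{y^2+\phi(x)\leq1\}$ is a closed topological disc. Hence $\rho_K\in\cR$, its zero set is connected, and so are both sides $\Omega_K$ and $\Omega_K^+$.

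For $c\in C$ we have
\begin{equation}\label{line}
\rho_K(c,w)=e^{-2t}\big(\beta(c,t)^2-1\big)\leq0.
\end{equation}
Thus $\Omega^+_K$ lies in the Stein domain $X=(\C\setminus C)\times\C^{n-1}$. Locally uniformly in $z\notin C$, we have $\rho_K(z,w)>0$ for large $|w|$. For $f\in\cO(\Omega_K^+)$, the Cauchy integral of $f$ in $w_1$ over sufficiently large circles therefore defines a function $F\in\cO(X)$. For large $|z|$ the whole fiber $\{z\}\times\C^{n-1}$ lies in $\Omega_K^+$, and there $F=f$. By connectedness $F$ extends $f$. So $\E(\Omega_K^+)=X$.

Expand $F=\sum_\alpha F_\alpha(z)w^\alpha$ with $F_\alpha\in\cO(\C\setminus C)$. We record two facts. First, \emph{if every $F_\alpha$ extends to $\C$, then $F$ extends to $\C^n$}. Indeed, the series then converges locally uniformly on $\C^n$, by the maximum principle on large discs in $z$. Second, let $\vartheta_{j,\alpha}$ be the multiple of $\bar w^\alpha\kappa(4(t-j-1))$ with $\int w^\alpha\vartheta_{j,\alpha}\,dV=1$. It has compact support in $S_j$. By orthogonality of the monomials and \eqref{shells},
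\begin{equation}\label{coef}
F_\alpha(z)=\int f(z,w)\,\vartheta_{j,\alpha}(w)\,dV(w)\qquad\mbox{for }z\in P_j.
\end{equation}

Now let $f$ be holomorphic on a connected neighborhood of $\overline{\Omega_K^+}$, and let $c\in C$. Since $\{c\}\times S_0\subset\overline{\Omega^+_K}$, the integral in \eqref{coef} with $j=0$ is holomorphic on a disc $\Delta$ about $c$. It equals $F_\alpha$ on the upper half of $\Delta$, hence on the connected set $\Delta\setminus C$. So all $F_\alpha$ are entire, and $f$ extends to $\C^n$. \qed

\section{Extension and nonextension}

We need to know that $C$ is negligible for the functions produced by the jump formula. Let
\[
a_k(z)=\sum_{|\tau|=k}\frac{{\bf 1}_{A_\tau}(z)}{4^k\,|z-c_\tau|}.
\]

\begin{lem}\label{cutoff}
Let $g$ be a distribution on $\C$ with $\partial g/\partial\bar z=\nu+v$, where $v\in W^{-1}_\loc$ and $\nu$ is a compactly supported complex measure with $|\nu|(C)=0$. Then $g\in L^1_\loc$ and $\int|g|\,a_k\,dA\to0$.
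\end{lem}

{\bf Proof:}
By ellipticity, $g=\nu*\frac1{\pi z}+\ell$ with $\ell\in L^2_\loc$. The functions $a_k$ are supported in the closed unit disc and $\|a_k\|_{L^2}^2=2\pi\,2^{-k}$. This takes care of $\ell$. By Fubini's theorem and dominated convergence, it remains to show that
\[
b_k(\zeta)=\int\frac{a_k(z)}{|z-\zeta|}\,dA(z)
\]
is uniformly bounded and tends to $0$ for $\zeta\notin C$.

If $|\zeta-c_\tau|\geq2R_k$, the annulus $A_\tau$ contributes at most $2\pi4^{-k}$. Together these annuli contribute at most $2\pi2^{-k}$. There are at most two other annuli, and none if $\zeta\notin C$ and $k$ is large. For such an annulus we may translate so that $c_\tau=0$. The part where $|z-\zeta|\geq|z|/2$ contributes at most $4^{-k}\cdot4\pi\log(R_k/r_k)=4\pi$. On the remaining part we have $|z-\zeta|<|\zeta|<3|z|/2$, so it contributes at most $3\pi$. \qed

\medskip

{\bf Proof of Theorem \ref{family} b):}
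Let $K\subset Q$, so that $\bigcup C_j=C$ by \eqref{union}. Let $u=u_1+u_2$ be a CR distribution on $M=\partial\Omega_K$ with $u_1\in L^1_\loc$ and $u_2\in W^{-1/2}_\loc$. The summands need not be CR. Solve $\db f=T_u$ on $\C^n$, and let $F=\sum F_\alpha w^\alpha$ be the extension of $f^+$ to $X$. By Lemma \ref{jump} a) and Section 5, it suffices to show that each $F_\alpha$ extends to $\C$.

Fix $\alpha$, and let $g_j$ be the distribution on $\C$ obtained by pairing $f$ with $\vartheta_{j,\alpha}$ in the variable $w$. By \eqref{coef}, $g_j=F_\alpha$ on $P_j$. We have
\[
\frac{\partial f}{\partial\bar z}=(u_1+u_2)\,\delta(\rho_K)\,\frac{\partial\rho_K}{\partial\bar z}.
\]
The term with $u_2$ belongs to $W^{-1}_\loc(\C^n)$, by duality from the trace theorem. The term with $u_1$ is a measure, absolutely continuous with respect to surface measure on $M$. It does not charge $C\times\C^{n-1}$, which has $(2n-1)$-dimensional Hausdorff measure zero. As $z$ is bounded on $M$, it follows that every $g_j$ satisfies the assumptions of Lemma \ref{cutoff}.

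Let $\Sigma\subset C$ be the closed set of points across which $F_\alpha$ does not extend holomorphically. We regard $F_\alpha$ as holomorphic on $\C\setminus\Sigma$. Suppose that $\Sigma\neq\emptyset$. By Baire's theorem there are $j\geq1$ and a word $\sigma$ with
\[
\emptyset\neq\Sigma\cap I_\sigma\subset C_j.
\]
Let $\Delta$ be the open disc with diameter $I_\sigma$. For $k>|\sigma|$ put
\[
\chi_k(z)=\sum_\tau\min\Big(1,\ 4^{-k}\log^+\frac{R_k}{|z-c_\tau|}\Big),
\]
where $\tau$ runs over the words of length $k$ for which $I_\tau$ meets $\Sigma\cap I_\sigma$. This Lipschitz function has compact support in $\Delta$, equals $1$ near $\Sigma\cap\Delta$, and satisfies $|\nabla\chi_k|\leq a_k$. Its gradient lives on annuli $A_\tau$ for which $I_\tau$ meets $C_j$. By Lemma \ref{annuli}, these annuli lie in $P_0\cup P_j\cup\R$. Hence Lemma \ref{cutoff} gives
\[
\int|F_\alpha|\,|\nabla\chi_k|\,dA\leq\int(|g_0|+|g_j|)\,a_k\,dA\longrightarrow0.
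\]
For $\zeta\in\Delta\setminus C$ and large $k$, the Cauchy--Pompeiu formula for $(1-\chi_k)F_\alpha$ reads
\[
F_\alpha(\zeta)=\frac1{2\pi i}\int_{\partial\Delta}\frac{F_\alpha(z)}{z-\zeta}\,dz+\frac1\pi\int_\Delta\frac{F_\alpha(z)}{z-\zeta}\,\frac{\partial\chi_k}{\partial\bar z}\,dA(z).
\]
The supports of the $\chi_k$ stay away from $\zeta$, so the last integral tends to $0$. Thus $F_\alpha$ extends holomorphically to $\Delta$, which contradicts $\Sigma\cap I_\sigma\neq\emptyset$. \qed

\medskip

{\bf Proof of Theorem \ref{family} c):}
Let $c\in K\setminus Q$. By \eqref{union} we have $\psi_j(c)>0$ for all $j$, so $\beta(c,t)<1$ for all $t$. Take a nonzero smooth function $\chi$ supported in $(1,2)$ and put
\[
\hat\chi(\lambda)=\int\chi(\xi)e^{-i\xi\lambda}\,d\xi,\qquad h(z,w)=\hat\chi\Big(\frac1{z-c}\Big).
\]
The function $h$ is holomorphic off $\{z=c\}$, in particular on $\Omega^+_K$. It is unbounded near $\{z=c\}$ by Liouville's theorem. So $h|_{\Omega_K^+}$ has no entire extension. By Lemma \ref{jump} b), it suffices to show that $h$ is smooth up to the boundary of $\Omega^+_K$.

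Only boundary points of the form $(c,w_0)$ need attention. At such a point $\beta=-1$, by \eqref{line}. Hence $y-e^{-t}\beta>0$ nearby, and there the inequality $\rho_K\geq0$ implies
\[
y\geq-e^{-t}+\sqrt{e^{-2t}-\phi(x)}\geq-e^t\phi(x)\geq-\Lambda(x-c)^2
\]
for some constant $\Lambda$. The last step uses that $\phi$ has a minimum $0$ at $c$. Consequently ${\rm Im}\,\frac1{z-c}\leq\Lambda$ on $\Omega_K^+$ near $(c,w_0)$.

Integration by parts shows that $\hat\chi$ and all its derivatives decay faster than any power of $|\lambda|$ on the half-plane $\{{\rm Im}\,\lambda\leq\Lambda\}$. So all derivatives of $h$ are bounded on $\Omega_K^+$ near $(c,w_0)$, as required. \qed

\medskip

{\bf Conclusion of the proof of Theorem \ref{main}:}
Let $\cF$ satisfy \eqref{class}. For $K\subset Q$, Hartogs extension holds for $\Omega_K$ in $\cF$ although $\E(\Omega_K^+)\neq\C^n$. By Theorem \ref{family}, the preimage of $\cH(\cF)$ under the continuous map $K\mapsto\rho_K$ is
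\[
\{K\in{\cal K}(C):K\subset Q\}.
\]
By a theorem of Hurewicz this set is complete coanalytic, hence not analytic, see \cite[Sections 27 and 33]{Ke}. Continuous preimages of analytic sets are analytic, so $\cH(\cF)$ is not analytic. Since all $\Omega_K$ have connected boundary, the same argument applies within that class of domains. \qed

Corollary \ref{nocrit} follows from Theorem \ref{main} and Proposition \ref{borel}.

\section{Generic domains}

{\bf Proof of Theorem \ref{generic}:}
In this proof $\cR$ carries the Whitney topology. Let ${\cal E}$ be the set of $\rho$ with $\E(\Omega^+)=\C^n$, and let ${\cal E}^\circ$ be its interior. For $\cF\supset\cC^\infty$ we have ${\cal E}\subset\cH(\cF)\subset\cH(\cC^\infty)$. It suffices to show that $\cH(\cC^\infty)$ lies in the closure of ${\cal E}^\circ$. Indeed, the three sets then agree outside the boundary of ${\cal E}^\circ$, which is closed and nowhere dense.

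Let $\rho\in\cH(\cC^\infty)$. Choose a tubular neighborhood of $M$ along whose fibers $\rho$ has nonvanishing derivative. Consider $\rho'=\rho+\eta$, where $\eta>0$ is small in the Whitney $\cC^1$ sense. These functions form an open subset of $\cR$ with $\rho$ in its closure.

The set $D'=\{\rho'>0\}$ contains $\overline{\Omega^+}$. If $\eta$ is small enough, each point of $D'\setminus\Omega^+$ is joined to $\Omega^+$ within $D'$ by a fiber of the tube. Any $f\in\cO(D')$ restricts to a smooth CR function on $M$, which extends to $\Omega$. By Lemma \ref{jump} b), $f$ agrees with an entire function on $\Omega^+$, and hence on $D'$. So $\rho'\in{\cal E}$. \qed

\begin{rem}\rm
{\bf a)} The functions obtained in Proposition \ref{Lp} for disconnected $D$ and in Case 2 are locally square integrable. The proof of Theorem \ref{main} a) then works with $\epsilon=0$. Thus Hartogs extension in $W^{-1/2}_\loc$ still forces $\Omega^+$ to be connected with univalent envelope.

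{\bf b)} Theorem \ref{main} b) does not exclude a criterion for smooth CR functions which asserts the \emph{absence} of some kind of obstruction, since such a condition need not be analytic. We do not have a geometric criterion of that form. By Theorem \ref{family}, it could not be expressed through the envelopes of $\Omega^+$ and of the connected neighborhoods of its closure alone. It also remains open whether a Borel criterion exists for special classes of domains, such as those with real-analytic or pseudoconvex boundary.
\end{rem}

\end{document}
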